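\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Zz{{\mathbb Z}}
\newcommand\Nn{{\mathbb N}}
\newcommand\Ff{{\mathbb F}}
\newcommand\cl{\operatorname{cl}}
\newcommand\Adj{\operatorname{Adj}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\claim[1]{\smallskip{\em Claim #1.}}
\newcommand\pfclaim{{\em Proof of Claim.} }

\begin{document}

\title[A Tits alternative]{A Tits alternative for pseudofinite groups with NIP theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C60; Secondary 03C45, 20E10, 17B01}
\keywords{pseudofinite group, NIP theory, group law, Tits alternative}

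\begin{abstract}
We prove that a pseudofinite group with NIP theory is soluble-by-finite if and only if it satisfies a non-trivial law. Thus an $\aleph_0$-saturated such group is either soluble-by-finite or has a non-abelian free subgroup. Macpherson and Tent obtained solubility under a chain condition on centralisers, and our hypothesis is the weakest possible replacement for theirs. It follows that in an NIP class of finite groups with a common law, the soluble radicals have bounded index and bounded derived length.
\end{abstract}

\maketitle
\parskip 1mm

\section{Introduction}

An infinite group is {\em pseudofinite} if it has the same first order theory as an ultraproduct of finite groups. A theory is {\em NIP} if each uniformly definable family of sets in its models has finite VC-dimension. This paper determines when a group with both properties is soluble-by-finite.

Macpherson and Tent proved in \cite{mt07} that stable pseudofinite groups are always soluble-by-finite. In \cite[Theorem 1.1]{mt} they reached the same conclusion for NIP pseudofinite groups in which chains of centralisers have bounded length. They also showed that some hypothesis is needed, by means of an ultraproduct of the groups ${\rm SL}_2(\Zz/p^n\Zz)$. Recently Hempel and Karhum\"aki \cite{hk} proved that the radical of a pseudofinite group is soluble under a chain condition on centralisers up to finite index.

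Ould Houcine and Point \cite{ohp} looked instead for analogues of the Tits alternative. They showed that an $\aleph_0$-saturated pseudofinite group with no non-abelian free subgroup is soluble-by-(uniformly locally finite), under hypotheses which bound the rank, or the centraliser chains, of the radicals of the approximating finite groups. We show that for NIP groups no such bound is required. A {\em law} of $G$ is a non-trivial word $w(x,y)$ which vanishes identically on $G$.

\begin{theorem}\label{main}
A pseudofinite group with NIP theory which satisfies a law has a soluble $\emptyset$-definable normal subgroup of finite index.
\end{theorem}

Every soluble-by-finite group satisfies a law, so the hypothesis is necessary as well as sufficient. The chain conditions above are not necessary; see Section 7. By \cite[Section 2]{ohp}, an $\aleph_0$-saturated group with no law has a free subgroup of rank two. Hence we obtain the following.

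\begin{corollary}\label{tits}
An $\aleph_0$-saturated pseudofinite group with NIP theory either is soluble-by-finite or contains a non-abelian free group.
\end{corollary}

As in \cite{mt}, a class of finite groups is an {\em NIP class} if all its infinite ultraproducts are NIP. We write $R(G)$ for the soluble radical of a finite group $G$.

\begin{corollary}\label{classes}
If the members $G$ of an NIP class satisfy a common law, then both $|G:R(G)|$ and the derived length of $R(G)$ are bounded.
\end{corollary}

Besides textbook material and the Tits alternative for linear groups \cite{tits}, we use the following four results. The first depends on the classification of finite simple groups.

\begin{theorem}[{\cite{wilson}, \cite[Proposition 1.2]{mt}}]\label{radical}
A single formula defines $R(G)$ in all finite groups $G$. In an NIP class, $|G:R(G)|$ is bounded.
\end{theorem}

\begin{theorem}\label{fields}
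{\rm (i) \cite{duret}} No infinite pseudofinite field is NIP.

{\rm (ii) \cite{ksw}} An infinite NIP field of characteristic $p$ has no Artin--Schreier extension. In particular it has arbitrarily large finite subfields.

{\rm (iii) (Shelah; see \cite[Chapter 3]{simon})} An NIP structure remains NIP when all externally definable sets are named. These include all directed unions of uniformly definable sets.
\end{theorem}

\begin{theorem}[Zelmanov \cite{zel}]\label{zel}
A finitely generated Lie algebra with a polynomial identity, in which every commutator in the generators is ad-nilpotent, is nilpotent.
\end{theorem}

\begin{theorem}[Erickson, Martindale and Osborn \cite{emo}]\label{emo}
A prime Lie ring $\mathfrak l$ embeds in a prime Lie algebra $\mathfrak g=\mathfrak lC$ over a field $C$, its extended centroid, with the following properties. Each element of $C$ maps some non-zero ideal of $\mathfrak l$ into $\mathfrak l$. If $a_1,\ldots,a_r\in\mathfrak g$ are linearly independent over $C$, then some element of the multiplication algebra of $\mathfrak g$ kills $a_2,\ldots,a_r$ but not $a_1$.
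\end{theorem}

Section 2 concerns definable subgroups. In Section 3 we show that finitely generated subrings of interpretable rings have finite rank; this is the main use of pseudofiniteness. In Section 4 we pass from a counterexample to an ultraproduct of nilpotent groups, and convert the law into a linear relation between automorphisms. Section 5 constructs a graded Lie ring on which this relation reduces long products of operators to short ones. In Section 6 a count of multilinear identities then gives an operator of rank one on a prime quotient, and this leads to a contradiction. Section 7 contains examples and an open question.

\section{Definable subgroups and dense sets}

Until Section 7, $G$ is an ultraproduct of finite groups over $\Nn$, with NIP theory, and $\Zz^*$ is the corresponding ultrapower of $\Zz$. {\em Internal} objects are ultraproducts of objects attached to the factors, and a {\em $\Pi$-set} is a countable intersection of internal sets. We use overspill and $\aleph_1$-saturation for internal sets freely. In particular, an internal function with only finite values is bounded.

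Subgroups and subrings generated by internal sets, and commutator subgroups of internal groups, are formed internally unless called abstract. The words `finite', `soluble', `nilpotent' and `subnormal' keep their ordinary meaning. Thus an internally nilpotent group may be insoluble. Operators act on the right, and for a module $Y$ and a finite set $S$ we put $[Y,S]=\sum_{s\in S}Y(s-1)$.

Part (i) of the first lemma is the Baldwin--Saxl Theorem \cite{bs}.

\begin{lemma}\label{bs}
For each formula $\phi$ there is $d$ with the following property. Let $\mathcal H$ be an internal family of subgroups of an internal group $B$, each cut out in $B$ by an instance of $\phi$.

{\rm (i)} $\bigcap\mathcal H$ is the intersection of at most $d$ members of $\mathcal H$.

{\rm (ii)} Each internal $\Sigma\subseteq B$ has a subset $\Sigma_0$ of size at most $d$ such that every member of $\mathcal H$ containing $\Sigma_0$ contains $\Sigma$.
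\end{lemma}

\begin{proof}
A minimal subfamily, or subset, gives elements $x_i$ and groups $H_j$ with $x_i\in H_j$ if and only if $i\ne j$. The product of the $x_i$ for $i\in I$ lies in $H_j$ exactly when $j\notin I$. So NIP bounds the number of indices.
\end{proof}

Enumerate the formulas. A subgroup has {\em complexity} at most $c$ if it is defined by an instance of one of the first $c$. If $H$ is definable and $\Sigma$ is internal, then by Lemma~\ref{bs} the groups
$$\bigcap_{g\in\Sigma}H^g\qquad\mbox{and}\qquad (H:\Sigma)=\{g\in N_G(H):[g,\Sigma]\subseteq H\}$$
are definable, with complexity bounded in terms of that of $H$.

For internal $\Sigma$, let $\cl_t(\Sigma)$ be the intersection of the subgroups of complexity at most $t$ which contain $\Sigma$. It is definable, uniformly in $\Sigma$. The {\em closure} $\overline\Sigma$ of a $\Pi$-set is the intersection of all definable subgroups containing it. If $\Sigma$ is the intersection of a descending sequence $(\Sigma_t)$, then $\overline\Sigma=\bigcap_t\cl_t(\Sigma_t)$.

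If $N$ is an internal subgroup and $\Sigma,\Sigma'\subseteq\overline N$ are $N$-invariant $\Pi$-sets, then
\begin{equation}\label{comm}
[\overline\Sigma,\overline{\Sigma'}]\subseteq\overline{[\Sigma,\Sigma']}.
\end{equation}
Indeed, let $H$ be a definable group containing $[\Sigma,\Sigma']$. We may assume that $N$, and hence $\overline N$, normalises $H$. For large $t$ the group $H_1=(H:\Sigma'_t)$ contains $\Sigma$, and $(H:H_1)$ contains $\Sigma'$.

In particular, a soluble internal normal subgroup $B$ of $N$ lies in a soluble definable group $H=\cl_t(B)$ normalised by $N$ (compare \cite{aldama}). To {\em factor out} $B$ will mean to replace $G$ by $N_G(H)/H$.

For the rest of this section, $N$ is an internally nilpotent subgroup and $K$ is an internal normal subgroup of $N$.

\begin{definition}
A finite set $S\subseteq N$ is {\em $c$-dense} if each subgroup of complexity at most $c$ which contains $S$ contains $K^{(l)}$ for some $l\in\Nn$. For $m\in\Nn$ put $S[m]=\gamma_m(Q_m')$, where $Q_m$ is the intersection of the internal subgroups of index at most $m$ in $\langle S\rangle$.
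\end{definition}

Note that $Q_m$ has finite index in $\langle S\rangle$. By Lemma~\ref{bs}(ii), each $K^{(l)}$ contains a $c$-dense set. In the next lemma, `sufficiently dense' means $c'$-dense for some $c'$ depending only on $c$, and we use the phrase similarly later.

\begin{lemma}\label{dense}
Let $c\in\Nn$ and let $S$ be sufficiently dense.

{\rm (i)} Let $B$ be a countable intersection of internal $N$-invariant subgroups, and let $H$ have complexity at most $c$. If $[B,S]\subseteq H$, then $[B,K^{(l)}]\subseteq H$ for some $l$.

{\rm (ii)} Every $S[m]$ contains a $c$-dense set.
\end{lemma}

\begin{proof}
Put $Q=\langle S\rangle$.

(i) By saturation we may assume that $B$ is internal. The $Q$-invariant group $[B,S]$ lies in $D=\bigcap_{g\in Q}H^g$. So $(D:B)$ contains $S$, and hence some $K^{(l)}$.

(ii) Call a definable subgroup {\em good} if it is normalised by $S$ and contains no $K^{(l)}$. If (ii) fails, then by Lemma~\ref{bs} there is a good subgroup of bounded complexity containing $S[m]$. We show that if $D$ is good, and $A\trianglelefteq Q$ is internal and nilpotent modulo $D$, then $AD$ lies in a good subgroup whose complexity is bounded in terms of that of $D$. Applied to $Q_m'$, $Q_m$ and $Q$ in turn, this contradicts the density of $S$.

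By density, $K^{(l)}$ normalises $D$ for large $l$. For such $l$ the group $P_l=(D:K^{(l)})$ is good, so we may assume that $A$ lies in no $P_l$. Let $A_1$ be the last term of the lower central series of $A$ which lies in no $P_l$, and choose $l$ with $[A_1,A]\le P_l$. Then $(P_l:A_1)$ contains $AD$. If it contained $K^{(l')}$ with $l'\geq l$, the Three Subgroups Lemma would give $A_1\le P_{l'+1}$. So it is good.
\end{proof}

\begin{lemma}\label{product}
The product of an internal family of soluble normal subgroups of $N$ is soluble.
\end{lemma}

\begin{proof}
Their derived lengths are bounded. By induction, factoring out the product of the last derived terms, we may assume that they are abelian. Take $K$ to be their product. By Lemma~\ref{bs}(ii) their union contains a set $S$ as dense as we wish. By Fitting's Theorem $\langle S\rangle$ is nilpotent, so some $S[m]$ is trivial. By Lemma~\ref{dense}(ii), some $K^{(l)}$ is trivial.
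\end{proof}

\section{Pairings and rings}

A {\em pairing} is an interpretable bilinear map $f:A\times B\to Z$ of abelian groups. A family of pairings or rings is {\em uniform} if it is interpreted by fixed formulas. For internal subgroups $A_0\le A$ and $B_0\le B$, let $\tilde A_0$ and $\tilde B_0$ be their quotients by the radicals of the restriction of $f$ to $A_0\times B_0$. Let $\Adj(A_0,B_0)$ be the ring of pairs of internal endomorphisms of $\tilde A_0$ and $\tilde B_0$ which satisfy $f(a\xi,b)=f(a,\xi b)$.

Our pairings will come from commutators. Suppose that $A_0,B_0$ are internal subgroups of a definable section of $G$, and that both centralise $[A_0,B_0]$. Let $Z$ be the centre of the centraliser of $A_0\cup B_0$, and put $A=C(Z)\cap(Z:B_0)$ and $B=C(Z)\cap(Z:A)$. Commutation $A\times B\to Z$, taken modulo its radicals, is a pairing, uniformly in $A_0$ and $B_0$.

The interpretation at the end of the next proof is Myasnikov's \cite{myas}.

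\begin{lemma}\label{hull}
For $f$ in a uniform family, all the rings $\Adj(A_0,B_0)$ embed in members of a uniform family of rings.
\end{lemma}

\begin{proof}
Put $\Lambda=\Adj(A_0,B_0)$. For $\xi\in\Lambda$, consider the group of pairs $(a,a')\in A^2$ such that $f(a',b)=f(a,b')$ whenever $b,b'\in B_0$ and $b'$ represents $\xi b$. By Lemma~\ref{bs} these groups are uniformly definable, and so is the intersection $A_1$ of their first projections. Modulo the annihilator of $B_0$, the group $A_1$ is the largest $\Lambda$-submodule of $\Hom(\tilde B_0,Z)$ consisting of maps $f(a,\cdot)$. It contains $A_0$. Repeating this on the other side, with $A_1$ in the role of $B_0$, gives a uniformly definable $B_1\geq B_0$ such that $\Lambda$ embeds in $\Adj(A_1,B_1)$.

Choose boundedly many $a_i\in A_1$ and $b_i\in B_1$ with the same annihilators as $A_1$ and $B_1$. The action of $\xi\in\Adj(A_1,B_1)$ is definable from the elements $a_i\xi$ and $\xi b_i$. So this ring is uniformly interpretable.
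\end{proof}

The {\em rank} of an internal abelian group is its least number of generators over $\Zz^*$. A polynomial over $\Zz^*$ is {\em primitive} if its coefficients generate the unit ideal. An element of an internal ring generates a subring of finite additive rank exactly when it is a root of a primitive polynomial of finite degree.

\begin{proposition}\label{rings}
For each uniform family of rings there is $e$ such that every element of every member is a root of a primitive polynomial of degree at most $e$. Every finite subset generates a subring of finite additive rank.
\end{proposition}

\begin{proof}
Let $x$ lie in a member $R$. Passing to the centre of its centraliser, we may assume that $R$ is commutative. By NIP it has boundedly many idempotents, and by Theorem~\ref{fields}(i) its residue fields have bounded size. In particular only boundedly many primes divide its characteristic. So the second assertion follows from the first, since an $r$-generated $\Ff_p$-algebra which is algebraic of bounded degree has bounded dimension (Jacobson and Kaplansky).

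We may now assume that $R$ is local, with residue characteristic $p\in\Nn$. By saturation, it suffices to find some primitive polynomial of finite degree with root $x$.

\claim{1} Let $\mathcal V\subseteq\mathcal U$ be directed unions of uniformly definable ideals of $R$, and let $\pi\in R$. Suppose that $B=\mathcal U/\mathcal V$ is an $\Ff_p$-algebra in which $c$ represents the product of $a$ and $b$ exactly when $ab-\pi c\in\pi\mathcal V$. Then $B$ has boundedly many idempotents, and its elements have bounded degree over $\Ff_p$.

\pfclaim The multiplication of a finite subring of $B$ is given by finitely many relations. So, modulo radicals, it is a restriction of a pairing $R\times R\to R/\pi V$, with $V$ one of the ideals making up $\mathcal V$. By Lemma~\ref{hull}, the finite subrings of $B$ embed in members of a uniform family. This bounds the number of idempotents.

Let $\mathfrak q$ be a minimal prime of $B$. As in \cite{dh}, its complement is the directed union of the sets of divisors of elements outside $\mathfrak q$. By two applications of Theorem~\ref{fields}(iii), the fraction field of $B/\mathfrak q$ is NIP. Any finite subfield $F$ of it lifts to $B_{\mathfrak q}$, whose maximal ideal is nil. Clearing denominators gives an additive embedding $\iota:F\to B$ with $\iota(\xi)\iota(\eta)=\iota(1)\iota(\xi\eta)$ and $\iota(\xi)\notin\mathfrak q$ for $\xi\neq0$. As before, $F$ embeds in a ring from a uniform family, so $|F|$ is bounded. By Theorem~\ref{fields}(ii), $B/\mathfrak q$ is a finite field of bounded size.

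Thus $B$ is algebraic over $\Ff_p$. When $B$ belongs to a uniform family, saturation bounds the degrees. In general, apply that case to the rings in which the finite subrings $\Ff_p[y]$ embed.

\claim{2} We may assume that $R$ is free over $\Zz^*/p^n\Zz^*$, with $n$ infinite.

\pfclaim Let $p^{n_1}<p^{n_2}<\cdots$ be the orders of the cyclic summands of $R$, and write $R[p^s]$ for the $p^s$-torsion. If there were infinitely many $n_i$, we could write a subsequence of them as $s_j+t_j$, with both $s_j$ and $t_j$ positive and strictly increasing. Looking at a summand of order $p^{s_j+t_j}$, we see that none of the groups $R[p^{s_j}]+p^{t_j}R$ contains the intersection of the others. This contradicts Lemma~\ref{bs}.

Put $n_0=0$ and $I_i=R[p^{n_{i-1}}]+p^{n_i-n_{i-1}}R$. Then $R/I_i$ is free over $\Zz^*/p^{n_i-n_{i-1}}\Zz^*$. Also $I_iR[p^{n_i}]\subseteq R[p^{n_{i-1}}]$, so the product of the $I_i$ is zero. It therefore suffices to treat each $R/I_i$. If $n_i-n_{i-1}$ is finite, apply Claim 1 to the quotient by $p$.

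\smallskip

Let $\Delta$ be the set of $t\geq0$ with $t/n$ infinitesimal. Put $\bar R=R/\bigcap_{t\in\Delta}p^tR$, and invert the non-zero-divisors $p^t$ for $t\in\Delta$. A {\em lattice} is a subgroup $p^{-t}I$, where $t\in\Delta$ and $I\supseteq p^{2t}R$ is an internal ideal. An {\em order} is a lattice which is a ring containing $\bar R$.

For a lattice $\Lambda$ put $\Lambda^\vee=\{y:y\Lambda\subseteq\bar R\}$. Up to scaling, the lattices $\Lambda^\vee$ are uniformly definable, by Lemma~\ref{bs}. We have $\Lambda_1^{\vee\vee}\Lambda_2^{\vee\vee}\subseteq(\Lambda_1\Lambda_2)^{\vee\vee}$. So if $\Lambda\subseteq p^{-t}\bar R$ is an order, then $\Lambda^{\vee\vee}\subseteq p^{-t}\bar R$ is one too.

\claim{3} There is $m\in\Nn$ with the following property. Any $m+1$ elements of an order $\Lambda=\Lambda^{\vee\vee}$ have a $\Zz$-linear combination $z$, with some coefficient prime to $p$, such that $\Lambda[z/p]$ is an order contained in $p^{-c}\Lambda$ for some $c\in\Nn$.

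\pfclaim On the abstract ring $\Lambda[1/p]$ define
$$v(y)=\lim_{i\to\infty}i^{-1}\sup\{s\in\Zz:y^i\in p^s\Lambda\}.$$
Then $O=\{y:v(y)\geq0\}$ is a ring, and $v(y^i)=iv(y)$. Moreover $O$ is the directed union of the lattices $(\Lambda F)^{\vee\vee}$, for finite $F$ with $1\in F\subseteq O$. So Claim 1 applies to $O/pO$, with $\pi$ a power of $p$. Let $k$ be the resulting bound on degrees.

No value of $v$ lies strictly between $0$ and $1/k$, so all finite values lie in $(1/k!)\Zz$. Put $O_\gamma=\{v\geq\gamma\}/\{v>\gamma\}$. The reduced ring $O_0$ is a product of boundedly many fields of bounded size. Let $\epsilon$ be a primitive idempotent of $O_0$, and let $0\ne y\in\epsilon O_\gamma$. Then $y^{k!}p^{-k!\gamma}$ is a non-zero element of the field $\epsilon O_0$, so multiplication by $y^{k!-1}p^{-k!\gamma}$ embeds $\epsilon O_\gamma$ in $\epsilon O_0$.

Hence $\dim O/pO$ is at most some fixed $m$, and we can find $z\in p^2O$. All large finite powers of $z/p$ lie in $\Lambda$, and the claim follows.

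\smallskip

Let $E$ be the group of polynomials over $\Zz^*$ of degree at most $m$. Consider the internal set of pairs $(I,t)$, where $t\le n/10$ and $I$ is an ideal with $p^t\in I$ and $I^2\subseteq p^tI$. The {\em volume} of such a pair is the logarithm to base $p$ of the index of $p^tE$ in $E_I=\{Q\in E:Q(x)\in I\}$. Let $V$ be the largest volume.

Suppose that $V\in\Delta$. Choose an infinite $\omega$ with $\omega(V+1)\in\Delta$, and a pair maximising its volume minus $t/\omega$. Comparison with $(R,0)$ gives $t\in\Delta$. Apply Claim 3 to $(p^{-t}I)^{\vee\vee}$ and the elements $p^{-t}Q(x)$, for $Q$ in a basis of $E_I$. This increases the volume by at least one and increases $t$ by a finite amount, a contradiction.

So $V\notin\Delta$. Hence there are a pair $(I,t)$, a primitive $Q\in E$, and $s\le t$ with $s\notin\Delta$, such that $p^{t-s}Q(x)\in I$. Then $Q(x)I\subseteq p^sI+p^{n-t}R=p^sI$. For a finite $i$ with $is\geq n$ we get $p^tQ(x)^i=0$, and so $Q(x)^{2i}=0$.
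\end{proof}

Say that a finite set $S$ acts {\em with finite rank} on an internal abelian group if it generates a ring of endomorphisms of finite additive rank.

\begin{corollary}\label{finrank}
Let $S$ be a finite subset of $G$.

{\rm (i)} Suppose that $S$ acts internally on $A_0$, $B_0$ and $Z_0=\langle f(A_0,B_0)\rangle$, preserving the pairing $f$. If it acts with finite rank on $Z_0$, then it does so on $\tilde A_0$ and $\tilde B_0$.

{\rm (ii)} If $G$ satisfies a law and $S$ acts with finite rank on a module, then $S[m]$ acts trivially for all large $m$.
\end{corollary}

\begin{proof}
If the ring generated by $S$ has finite rank, then it is spanned over $\Zz^*$ by finitely many words of finite length. Indeed, modulo each prime the spans of the words of length at most $i$ increase strictly until they fill the ring.

(i) Let $g_1,\ldots,g_r$ be such words for the action on $Z_0$. The pairing $(a,\bar b)\mapsto\sum f(a,b_i)g_i$ on $A_0\times B_0^r$ has the same radical in $A_0$ as $f$. Each $s\in S$ has an adjoint for it, since $f(as,b)g_i=f(a,bs^{-1})sg_i$. Here the action on $Z_0$ is to be by definable maps, as it always is below, where it is conjugation. Now apply Lemma~\ref{hull} and Proposition~\ref{rings}.

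(ii) The ring is the $\Zz^*$-span of a ring $\Lambda$ which contains $S^{\pm1}$ and is a finite module over a Noetherian subring of $\Zz^*$. Modulo a nilpotent ideal, $\Lambda$ embeds in a finite product of matrix algebras over fields. By the theorems of Tits and Mal'cev, the abstract group generated by $S$ has a subgroup $Q$ of finite index which is triangularisable in each factor. So the additive commutators in the $\Zz^*$-span of $Q$ generate a nilpotent ideal of that span. The span is an internal ring, so it contains the image of an internal subgroup of finite index in $\langle S\rangle$. The derived group of this subgroup therefore acts nilpotently.
\end{proof}

We also need a version of Proposition~\ref{rings} for scalars which are only partially defined.

\begin{lemma}\label{hankel}
For each uniform family of pairings there are $e\le n$ in $\Nn$ with the following property. Let $\mathcal A\subseteq A^{n+1}$ and $\mathcal B\subseteq B^{n+1}$ be internal. Suppose that, for each $a\in\mathcal A$ and $b\in\mathcal B$, the value $f(a_i,b_j)$ depends only on $i+j$. Then there is a primitive polynomial $\sum_{i\le e}q_iT^i$ with $\sum q_if(a_i,b_0)=0$ for all such $a,b$.
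\end{lemma}

\begin{proof}
We may assume that $f$ is non-degenerate, and we argue in the finite factors. By Lemma~\ref{hull} and Theorem~\ref{fields}(i), the primes dividing $|A||B|$ lie in a fixed finite set. Let $k$ be the localisation of $\Zz$ at these primes, and let $E_s$ be the module of polynomials of degree at most $s$ over $k$. We regard tuples as linear maps on $E_n$.

Let $P_1,P_2,\ldots$ be finitely many monic polynomials of the same degree $h$, pairwise coprime modulo each of the primes. Fix a set of {\em tests} $b:E_t\to B$, where $t\geq h$. Call a linear map $a$ into $A$ {\em compatible} if, for each test $b$, the value $f(a(g),b(g'))$ is a linear function of $gg'$.

\smallskip
{\em Claim.} There is $d$, depending only on the family, such that all but at most $d$ of the $P_i$ have the following property: every compatible map on $E_s$, with $s\geq dh$, extends to a compatible map on $P_i^{-1}E_{s+h}$.

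\pfclaim Let $H_i$ be the group of values $a(P_i)$ of compatible maps $a$ on $E_h$. For each test, every value $f(a(g),b(g'))$ of such a map can be written as $f(a(1),b')+f(a(T^h),b'')$, with $b',b''$ independent of $a$. For fixed $g$, these conditions on the triple $(a(1),a(T^h),a(g))$ define a uniformly definable group, by Lemma~\ref{bs}. Projecting, and intersecting over $g$, we see that the possible pairs $(a(1),a(T^h))$ form a uniformly definable group. Hence the $H_i$ are uniformly definable, independently of $h$.

So $\bigcap_iH_i=\bigcap_{i\in I}H_i$ with $|I|\le d$. Put $Q=\prod_{i\in I}P_i$, and let $P$ be one of the other polynomials. If $a$ is compatible on $E_s$, then $a(Q)\in H_i$ for $i\in I$. So $a(Q)=a'(P)$ for some compatible $a'$ on $E_h$. Now $E_{s+h}=PE_s+QE_h$, and the summands meet in $kPQ$. Thus $Pg+Qg'\mapsto a(g)+a'(g')$ is well defined. It is compatible because $PE_{s+t}\cap QE_{h+t}=PQE_t$. Dividing its argument by $P$ gives the extension.

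\smallskip

Take $2d+1$ polynomials $P_i$. Let $e_0$ be the bound from Proposition~\ref{rings} for the rings of Lemma~\ref{hull}, and put $n=h(d+e_0+1)$. With $\mathcal B$ as tests, at least $d+1$ of the $P_i$ have the property in the Claim. Extend each $a\in\mathcal A$ to all rational functions of degree at most $n$ whose denominators are products of these $P_i$.

Next interchange the two sides. Take as tests the maps $g\mapsto a(rg)$ on $E_h$, for such functions $r$ of degree at most $n-h$. Some $P$ among our $d+1$ polynomials again has the property, so each $b\in\mathcal B$ extends to denominators which are powers of $P$. For $r\in P^{e_0}k[1/P]$ and $r'\in k[1/P]$, compatibility gives
$$f(a(r/P),b(r'))=f(a(r),b(r'/P)).$$
So $1/P$ defines an element of $\Adj(A_0,B_0)$, where $A_0$ and $B_0$ are generated by all these $a(r)$ and $b(r')$. It is a root of a primitive $Q_0$ of degree at most $e_0$, and $P^{e_0}Q_0(1/P)$ is the required polynomial.
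\end{proof}

\begin{corollary}\label{scalars}
For each uniform family of pairings there is $e$ such that, for every finite subset $\Phi$ of a finitely generated commutative ring $F$, some finite $\Psi\supseteq\Phi\cup\{1\}$ in $F$ has the following property. Suppose that $\alpha:\Psi\to A$ and $\beta:\Psi\to B$ satisfy $f(\alpha(\lambda),\beta(\mu))=\sigma(\lambda\mu)$, where $\sigma$ is additive on the span of $\Psi\Psi$ and $\sigma(1)\ne0$. Then there is $b\in\langle\beta(\Psi)\rangle$ such that $f(\alpha(1),b)\ne0$ and $\langle f(\alpha(\Phi),b)\rangle$ has rank at most $e$.
\end{corollary}

\begin{proof}
Take $e$ from Lemma~\ref{hankel}. By saturation it suffices to find $b$ in the $\Zz^*$-span of $\beta(F)$ when $\alpha,\beta,\sigma$ are defined on all of $F$. Extend $\sigma$ to $\Zz^*\otimes F$, and let $\Lambda\ne0$ be the quotient by the largest ideal in its kernel. By Lemma~\ref{hankel} and saturation, the image of each element of $F$ is a root of a primitive polynomial of degree at most $e$.

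Let $\mathfrak q$ be a minimal prime of $\Lambda$. By the Primitive Element Theorem, the fraction field of $\Lambda/\mathfrak q$ has degree at most $e$ over that of the image of $\Zz^*$. This image is a B\'ezout domain. So the span of $\Phi$ is generated by $e$ elements modulo finitely many elements of $\mathfrak q$. These elements of $\mathfrak q$ generate a nilpotent ideal of $\Lambda_{\mathfrak q}$, so some $s\ne0$ in $\Lambda$ annihilates them. Replacing $s$ by a multiple, we may assume that $\sigma(s)\neq0$. If $s=\sum c_i\otimes\mu_i$, take $b=\sum c_i\beta(\mu_i)$.
\end{proof}

\section{A linear relation obtained from the law}

From here to the end of Section 6 we assume that $G$ satisfies a law $w$, and that the ultraproduct $R$ of the soluble radicals of the factors is insoluble. We aim for a contradiction.

\begin{proposition}\label{relation}
After replacing $G$ by a definable section, there are an internally nilpotent subgroup $N$, an insoluble internal $K\trianglelefteq N$, elements $g_1,\ldots,g_n\in N$ and signs $\epsilon_i$ such that:

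{\rm (i)} $\prod_ia^{\epsilon_ig_i}=1$ for all $a\in K$;

{\rm (ii)} if $i\ne j$, then each definable subgroup containing a non-infinitesimal proportion of the $N$-conjugates of $g_i^{-1}g_j$ contains $K$.
\end{proposition}

\begin{proof}
The first step is a coprime action argument of the kind used in \cite{khukhro}.

\claim{1} We may assume that $G$ has an insoluble internally nilpotent subgroup $N$.

\pfclaim Let $F_1\le F_2$ be the first terms of the internal Fitting series of $R$, and let $Q$ be a Sylow $q$-subgroup of $F_2$. Then $Q/O_q(R)$ acts faithfully and coprimely on $O_{q'}(F_1)$. If $E$ is an abelian subgroup of it, then $O_{q'}(F_1)$ is generated by elements $x$ with $E/C_E(x)$ cyclic. By Lemma~\ref{bs}, boundedly many of these centralisers have trivial intersection, so $E$ has bounded rank.

The rank of a finite $q$-group is bounded in terms of the ranks of its abelian subgroups. So the chief factors of $R$ inside $F_2/F_1$ have bounded dimension. By Zassenhaus's theorem on soluble linear groups, some $R^{(l)}$ centralises them all, and so lies in $F_2$. Thus either $F_1$ is insoluble, or we can factor it out and use the image of $F_2$.

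\smallskip

Call an insoluble internal subnormal subgroup of $N$ a {\em component}, and call two internal subnormal subgroups {\em disjoint} if their intersection is soluble. By Lemma~\ref{product}, a soluble internal subnormal subgroup lies in a soluble internal normal subgroup $D$. If $B$ is subnormal, then some $(BD)^{(r)}$ lies in $B$. So passing to $N/D$ does not affect disjointness. The next claim adapts a familiar fact about subnormal subgroups (see \cite{ls}).

\claim{2} If $A$ and $B$ are disjoint, then $A$ centralises some $B^{(r)}$ modulo a soluble normal subgroup.

\pfclaim We use induction on the defect of $A$. Let $A_1$ be its normal closure, and put $B_1=B\cap A_1$. By induction, applied in $A_1$, we may assume that $A$ lies in $C=C_{A_1}(B_1^{(r)})$. Now $B$ normalises $C$, the group $C\cap B$ is soluble and subnormal, and some $[C,B,\ldots,B]$ lies in $C\cap B$. So, modulo a soluble normal subgroup, $B$ stabilises a finite series of $C$. It therefore induces a nilpotent group of automorphisms.

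\claim{3} We may assume that no component of $N$ is disjoint from one of its $N$-conjugates.

\pfclaim If no component can serve as $N$, then each component $B$ contains an element $g$ and a component $C$ disjoint from $C^g$. We follow Ab\'ert \cite{abert}. We show that for every reduced word, with initial segments $w_0=1,\ldots,w_\ell$, there are values of the variables and a component $B$ such that the $B^{w_i}$ are pairwise disjoint. For the law $w$ this is absurd.

Suppose that this holds for $w_0,\ldots,w_{\ell-1}$. Shrinking $B$, either we finish, or there is $i<\ell$ such that $E^{w_\ell}$ and $E^{w_i}$ are not disjoint for any component $E\le B$. Take $g$ and $C$ in $B$ as above, and change the value $z$ of the last letter to $g^{w_{\ell-1}}z$. By Claim 2 we may assume that $g^{w_{\ell-1}}$ centralises $C^{w_j}$ for $j<\ell-1$. As the word is reduced, the new images of $C$, written in terms of the old values, are $C^{w_0},\ldots,C^{w_{\ell-1}},C^{gw_\ell}$.

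Suppose that the last of these meets $C^{w_j}$ in a component $E^{w_\ell}$. Then $C^{w_j}$ is not disjoint from $E^{w_i}\le C^{gw_i}$. This is impossible both when $j\ne i$ and when $j=i$.

\smallskip

Choose $x,y\in N$ and an insoluble internal $K\trianglelefteq N$ so as to maximise the set $\Delta$ of subwords $\delta$ of $w$ for which $K\le\langle\delta(x,y)^N\rangle'$. Let $w_0$ be a shortest non-empty subword outside $\Delta$. It exists since $w\notin\Delta$, and it is cyclically reduced.

Let $a\in K$. Since $N$ is internally soluble, $\delta(xa,y)$ and $\delta(x,y)$ have the same normal closure for $\delta\in\Delta$. By maximality, $\langle w_0(xa,y)^N\rangle\cap K$ is soluble. Let $D$ be the product of these normal closures over all $a\in K$. By Lemma~\ref{product}, $[D,K]$ is soluble, and so is $D\cap K$. After factoring out $D\cap K$ we have $w_0(xa,y)=w_0(x,y)$ for all $a\in K$.

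We may assume that $x$ occurs in $w_0$. Collecting the occurrences of $a$ gives (i), where the $g_i$ are the values of distinct final segments of $w_0$. As $w_0$ is cyclically reduced, the empty segment and the whole word do not both occur. So $K\le\langle\delta^N\rangle$ for each $\delta=g_i^{-1}g_j$ with $i\neq j$.

The next claim is in the spirit of \cite{cpt}.

\claim{4} If a definable subgroup $H$ contains a proportion at least $\epsilon$ of $\delta^N$, where $\epsilon>0$ is real, then $H\geq[N^{(l)},\delta']$ for some $l$ and some $\delta'\in\delta^N$.

\pfclaim Let $\chi$ be the characteristic function of $\{g\in N:\delta^g\in H\}$. Its right translates correspond to the conjugates of $H$, so they form a family of finite VC-dimension. Such a family is totally bounded in $L^2(N)$ \cite{haussler}. So for real $\eta>0$, the set $T$ of $t$ with $\|\chi-\chi^t\|\le\eta$ has measure at least some real $\alpha>0$.

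By Plancherel's formula, averaging over $T$ has norm at most $(\alpha D)^{-1/2}$ on irreducible representations of degree at least $D$. For large finite $D$, the part of $\chi$ in these representations therefore has norm at most $2\eta$. The other irreducible representations are monomial, so are trivial on some $N^{(l)}$. Thus $\|\chi-\chi^t\|\le4\eta$ for all $t\in N^{(l)}$.

The group $\bigcap_{t\in N^{(l)}}H^t$ is an intersection of $d$ of its terms, with $d$ independent of $\eta$. If $16d\eta^2<\epsilon$, it contains some $\delta'\in\delta^N$, and hence contains $[N^{(l)},\delta']$.

\smallskip

The group $M=[N^{(l)},\delta']$ is not disjoint from any component $B\le K$. Otherwise Claim 3, applied to $M^g\cap B$, shows that every $M^g$ is disjoint from $B$. By Claim 2, saturation and Lemma~\ref{product}, $\langle M^N\rangle$ then centralises some $B^{(r)}$ modulo a soluble normal subgroup. But $\langle M^N\rangle\geq[N^{(l)},K]\geq B^{(l+1)}$, and $B$ is insoluble.

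So any finite number of groups $H$ as in (ii) meet $K$ in an insoluble group. By Lemma~\ref{bs}, the same holds for the intersection $K_c$ of $K$ with all such $H$ which have complexity at most $c$ and for which the proportion is at least $1/c$. By saturation $\bigcap_cK_c$ contains an insoluble internal normal subgroup of $N$, and we replace $K$ by it.
\end{proof}

We fix these data. Density refers from now on to this $N$ and $K$. Given $h_1,\ldots,h_\rho\in N$, consider the family $\Gamma$ of products $g_{i_1}h_1\cdots g_{i_\rho}h_\rho$, indexed by $\{1,\ldots,n\}^\rho$. For $\gamma\in\Gamma$ and $r\le\rho$, let $\delta_{r,1},\ldots,\delta_{r,n-1}$ be the elements $\gamma^{-1}\gamma'$, where the index of $\gamma'$ differs from that of $\gamma$ exactly in place $r$. A {\em choice set} is a set $\{\delta_{r,j(r)}:r\le\rho\}$, for some $\gamma$ and some function $j$.

\begin{lemma}\label{grid}
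For each $c$ there is such a $\Gamma$ all of whose choice sets are $c$-dense.
\end{lemma}

\begin{proof}
Take $d$ from Lemma~\ref{bs}(ii) for complexity $c$, put $\rho=d+1$, and choose the $h_r$ at random. The members of a given choice set are independent, and each is uniformly distributed in a class from Proposition~\ref{relation}(ii). If the set is not $c$-dense, then $\cl_c$ of some $d$ members contains the remaining one but does not contain $K$. This has infinitesimal probability, and there are only finitely many choice sets.
\end{proof}

Part (i) of the next lemma is a form of Artin's proof of the independence of characters.

\begin{lemma}\label{sym}
Let $N$ map to the units of a ring in which $\sum\epsilon_ig_i=0$. Let $\Lambda$ be a Lie subring normalised by $N$. Let $M_i$ be the span of the products of at most $i$ elements of $\Lambda$, and put $M=\bigcup M_i$. Fix $\gamma\in\Gamma$ and $k\geq\rho n$.

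{\rm (i)} If $r\le\rho$ and $t_j\in[\Lambda,\delta_{r,j}]$, then $\gamma t_1\cdots t_{n-1}\in\Gamma M_{n-2}$. This product is zero if $\Lambda$ is commutative.

{\rm (ii)} Let $F\ne0$ be a symmetric $k$-linear map on $\Lambda$ which vanishes whenever its arguments include elements $t_1,\ldots,t_{n-1}$ as in {\rm (i)}. By fixing all but one argument, one obtains a non-zero linear map which vanishes on $[\Lambda,S]$ for some choice set $S$.

{\rm (iii)} If $\Lambda=[\Lambda,S]$ for every choice set $S$, then $\Gamma M=\Gamma M_k$. If also $\Lambda$ is commutative, then $\Lambda^k=0$.
\end{lemma}

\begin{proof}
(i) Varying place $r$ gives a relation $\sum\pm\gamma_j=0$, where $\gamma_0=\gamma$ and $\gamma_j=\gamma\delta_{r,j}$. For $j=1,\ldots,n-1$ apply to it the map $T\mapsto a_jT-Ta_j^{\gamma_j}$, with $a_j\in\Lambda$. This sends $\gamma_iu$ to
$$\gamma_i\big((a_j^{\gamma_i}-a_j^{\gamma_j})u+[a_j^{\gamma_j},u]\big).$$
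At the end, the coefficient of $\gamma_i$ is $\prod_j(a_j^{\gamma_i}-a_j^{\gamma_j})$ modulo $M_{n-2}$, and is exactly this in the commutative case. For $i\ne0$ the product is zero.

(ii) For $r=1,\ldots,\rho$ in turn, substitute as long a sequence $t_1,\ldots,t_i$ as leaves a non-zero map. Then $i<n-1$, and the new map vanishes on $[\Lambda,\delta_{r,i+1}]$. Finally fix all but one of the remaining arguments.

(iii) Apply (ii) to $\gamma x_1\cdots x_k$, taken modulo $\Gamma M_{k-1}$ for the first assertion.
\end{proof}

\section{Graded Lie rings}

Let $E$ be maximal among the internal abelian normal subgroups of $N$ contained in $K$, so that $C_K(E)=E$. For large $t$ the definable group $U=\cl_t(E)$ is abelian, and $\sum\epsilon_ig_i=0$ on it. We fix such a $U$ and write it additively. A {\em word of length $r$} in a subgroup is an operator $(x_1-1)\cdots(x_r-1)$ on $U$, with the {\em letters} $x_i$ in that subgroup. A {\em closed} subgroup is the closure of an $N$-invariant $\Pi$-subset of $\overline N$.

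A {\em window} is a pair $X^-\le X$ of closed subgroups with $[X,X]\le X^-$, each of which is the closure of its intersection with $K$. Let $X_r$ be the closure of the set of commutators of weight $r$ in $X$. Define $X_r^-$ in the same way, requiring one entry to lie in $X^-$. By (\ref{comm}),
$$L=\bigoplus_{r\geq1}L_r,\qquad L_r=X_r/X_r^-,$$
is a Lie ring. Let $U_r^-$ consist of the elements of $U$ killed by all words of length $r$ in $X$. Let $U_r$ consist of the elements of $U_{r+1}^-$ killed by all words of length $r$ with a letter in $X^-$. Then
$$V=\bigoplus_{r\geq0}V_r,\qquad V_r=U_r/U_r^-,$$
is an $L$-module, with $V_rL_s\subseteq V_{r-s}$. These are ordinary direct sums, and ideals and spans in them are abstract. We identify subgroups of $L_r$ and $V_r$ with their preimages.

The group $N$ acts on $L$ and $V$, and $\sum\epsilon_ig_i=0$ on both. For $L_r$ this holds because, modulo any definable $N$-invariant subgroup containing $X_r^-$, the kernel is cut out by a definable subgroup containing $X_r\cap K$.

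A window is {\em perfect} if $X$ is the closure of $[X,K^{(l)}]X^-$ for every $l\in\Nn$. It is {\em non-degenerate} if it is perfect and there are a perfect window $(\dot X,\dot X^-)$ and an internal subgroup $A$ such that
$$\dot X\le\overline A\le X,\qquad \dot X^-\le X^-,\qquad U_r\not\subseteq\dot U_r^-\ \mbox{ for all }r.$$
The purpose of $\dot X$ and $A$ is to allow the use of Lemma~\ref{bs}(ii), which applies only to internal sets.

\begin{lemma}\label{exists}
There is a non-degenerate window.
\end{lemma}

\begin{proof}
Choose an infinite $\nu$ such that $K_1=K^{(2\nu)}$ is insoluble. For an internal $A\trianglelefteq N$ inside $K$, let $Z_i(A)$ be the definable group of elements of $U$ killed by all words of length $i$ in $A$. If $Z_{i+1}(A)\le Z_i([A,K_1])$, then the same holds for all larger $i$.

Suppose that, for some $i$, this inclusion holds for every $A$. Take an insoluble $A=\gamma_\mu(K_1)$ with $\mu$ infinite, and put $B=[A,K_1]$. Then $A'$ lies in every finitely iterated commutator $[B,K_1,\ldots,K_1]$. Hence $Z_r(B)\le Z_i(A')$ for all finite $r$. Since $B$ is insoluble and $C_K(E)=E$, the $Z_r(B)$ increase strictly. So $B$ acts non-nilpotently on some section $Y=Z_{j+1}(A')/Z_j(A')$, on which $A$ acts commutatively.

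Take $\Gamma$ with sufficiently dense choice sets, and fix $\gamma\in\Gamma$. By Lemma~\ref{sym}(i), for each $r$ the product of the ideals generated by $[A,\delta_{r,j}]-1$, for $j<n$, kills $Y$. Multiply $Y$ by these ideals in turn, stopping before the action of $B$ becomes nilpotent. Then multiply by a high power of the augmentation ideal of $B$. Doing this for each $r$, we get an $A$-submodule on which $B$ acts non-nilpotently, and which is centralised by $[A,S]$ for a choice set $S$. By Lemma~\ref{dense}(i), applied to the stabilisers of its elements, it is centralised by $[A,K_1]=B$. This is a contradiction.

So, by saturation, there is an $A$ for which the inclusion fails for all finite $i$. Let $X$ and $\dot X$ be the closures of $\bigcap_{l\in\Nn}[A,K^{(l)}]$ and $\bigcap_{l\in\Nn}[A,K^{(\nu+l)}]$. Let $X^-$ and $\dot X^-$ be the closures of their sets of commutators. Both windows are perfect, since $[A,K^{(l+1)}]\le[A,K^{(l)},K^{(l)}]$. The closure of $[A,K^{(\nu)}]$ lies between them, and $Z_{r+1}(A)\setminus Z_r([A,K_1])\subseteq U_r\setminus\dot U_r^-$.
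\end{proof}

The next lemma transfers Section 3 to Lie rings.

\begin{lemma}\label{slot}
Let $Y_0,\ldots,Y_s$ be closed subgroups of homogeneous components of $L$, and let $Y\le L_r$ be the closure of the set of brackets $[y_0,\ldots,y_s]$ with $y_i\in Y_i$. Let $S\subseteq N$ be finite, and let $H$ be a definable subgroup containing $X_r^-$ and $[Y,S]$. Then, for large $m$, $H$ contains every such bracket in which some $y_i$ lies in $[Y_i,S[m]]$.
\end{lemma}

\begin{proof}
Replace the $Y_i$ by definable $N$-invariant overgroups which normalise one another, and put $B_i=[Y_0,\ldots,Y_i]$. By saturation we can make them so small that $H$ contains $[B_s,S]$, and also every commutator subgroup obtained from $B_s$ by inserting a further $Y_i$. Intersecting conjugates, we may assume that $S$ and the $Y_i$ normalise $H$.

Apply Corollary~\ref{finrank}(i) to the commutator pairing of $B_{s-1}$ and $Y_s$ modulo $H$. It shows that $S$ acts with finite rank on both groups modulo their radicals. The radical in $B_{s-1}$ is cut out by the definable group $(H:Y_s)$, so we can repeat the argument with $B_{s-2}$ and $Y_{s-1}$, and so on. Now use Corollary~\ref{finrank}(ii).
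\end{proof}

Call a subgroup $T$ of a homogeneous component of $L$ or $V$ {\em $c$-bounded} if each $\Pi$-subset of $T$ lies in a subgroup $H$ of complexity at most $c$ whose intersection with that $X_r$ or $U_r$ lies in $T$. Such a $T$ contains the closure of each of its $\Pi$-subsets. In the next two lemmas, all constants depend only on $c$, and not on the window or on the degrees.

\begin{lemma}\label{bounded}
{\rm (i)} Finite intersections of $c$-bounded subgroups are $c'$-bounded. So is $\{y:[y,\Sigma]\subseteq T\}$, if $T$ is $c$-bounded and $\Sigma$ is a $\Pi$-subset of a homogeneous component.

{\rm (ii)} Each internal $\Sigma\subseteq X_r$ has a subset $\Sigma_0$ of bounded size such that every $c$-bounded subgroup containing $\Sigma_0$ contains $\overline\Sigma$.

{\rm (iii)} If $(X,X^-)$ is perfect, then so is each window $(X_r,X_r^-)$. If moreover $S$ is sufficiently dense, then no proper $c$-bounded subgroup of $L_r$ contains $[X_r\cap K,S]$.
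\end{lemma}

\begin{proof}
Part (ii) and the first assertion of (i) follow from Lemma~\ref{bs}. For the rest of (i), let $\Sigma'$ be a $\Pi$-set with $[\Sigma',\Sigma]\subseteq T$. The $X$-conjugates of these commutators form a $\Pi$-subset of $T$; choose $H$ for this set. Intersecting conjugates, we may assume that $X$ normalises $H$. If $T$ lies in $V$, we may also assume that $H\le U$. Then $(H:\Sigma_t)$ serves for $\Sigma'$, for a small enough internal $\Sigma_t\supseteq\Sigma$.

(iii) For a perfect $(X_r,X_r^-)$, the second assertion follows from Lemma~\ref{dense}(i) and (\ref{comm}). In particular it holds when $r=1$. Let $H$ be a definable subgroup containing $X_r^-$ and $[X_r,K^{(l)}]$. By (i), the group $\{x\in L_1:[x,L_1,\ldots,L_1]\subseteq H\}$ is $c$-bounded for some $c$. Take a sufficiently dense $S\subseteq K^{(l)}$. By Lemma~\ref{slot} this group contains some $[L_1,S[m]]$, so by Lemma~\ref{dense}(ii) it is $L_1$. Thus $H\geq X_r$.
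\end{proof}

\begin{lemma}\label{short}
In a perfect window, let $T$ be an $N$-invariant $c$-bounded subgroup of a component of $L$ or $V$. Let $y$ be homogeneous, with $yL_1^r$ contained in that component but not in $T$. Then there are boundedly many homogeneous $x_1,\ldots,x_m\in L$, of total degree $r$, such that $yx_1\cdots x_m\notin T$, whatever the order of the $x_i$. Consequently $\{y:yL_1^r\subseteq T\}$ is $c'$-bounded, with $c'$ independent of $r$.
\end{lemma}

\begin{proof}
Take $m$ minimal such that some product of this form lies outside $T$. The relevant component of $yx_1\cdots x_m$, modulo $T$, is then a symmetric function of the $x_i$. Since $T$ is $N$-invariant, shorter products also send all conjugates of $y$ into $T$. So by Lemma~\ref{sym}(i), the function satisfies the hypothesis of Lemma~\ref{sym}(ii).

When all but one argument is fixed and homogeneous, the kernel in any degree is $c''$-bounded, with $c''$ depending only on $c$. Choose $\Gamma$ with choice sets sufficiently dense for $c''$. By Lemmas~\ref{sym}(ii) and~\ref{bounded}(iii), $m<\rho n$.

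Conversely, if $yL_1^r\subseteq T$, then by (\ref{comm}) all products of total degree $r$ send $y$ into $T$. So the last assertion follows from Lemma~\ref{bounded}(i).
\end{proof}

Taking $T=0$ in $V_0$, we see that the zero subgroups of the $V_r$ are $c$-bounded for a fixed $c$. In a non-degenerate window put $V_r^0=(U_r\cap\dot U_r^-)/U_r^-$, and let $V^0=\bigoplus V^0_r$. Each $V_r^0$ is a proper $N$-invariant $c$-bounded subgroup of $V_r$. If $r\geq1$ and $v\in V_r\setminus V^0$, then some element of $\dot X$ sends $v$ outside $V^0$. By Lemma~\ref{bounded}(ii), applied to $A$, there is a finite $F\subseteq L_1$ with
\begin{equation}\label{F}
vF\not\subseteq V^0\quad\mbox{for all }r\geq1\mbox{ and }v\in V_r\setminus V^0.
\end{equation}

The count in the next lemma is Razmyslov's \cite{raz}.

\begin{lemma}\label{codim}
The group of multilinear associative polynomials of degree $r$ over $\Zz$, modulo those which vanish on $V$ under all substitutions from $L$, is generated by $a_r$ elements, where $(a_r/r!)^{1/r}\to0$.
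\end{lemma}

\begin{proof}
Let $p$ be a prime. The law $w$ fails in some unitriangular group over $\Ff_p$. Write a witness in terms of the matrices $1+e_{i,i+1}$, and look at a non-zero entry above the diagonal. This gives a law $w'(x_1,\ldots,x_d)$ of $G$ whose expansion under $x_i=1+T_i$ has a coefficient of $T_1\cdots T_d$ prime to $p$. Setting subsets of the variables equal to $1$ and using inclusion and exclusion, we find that the multilinear part of degree $d$ vanishes on $V$. Combining finitely many primes, we obtain such an identity, of some degree $d$, in which $T_1\cdots T_d$ has coefficient $1$.

Call a multilinear word {\em $d$-decomposable} if it has $d$ consecutive factors, each beginning with its largest letter, whose first letters decrease. Substitute the corresponding left-normed commutators in the identity. This expresses the word in terms of lexicographically smaller ones. So the other words generate.

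Let $A_d(z)$ be their exponential generating function. In such a word, the part before the largest letter is not $d$-decomposable, and the part after it is not $(d-1)$-decomposable. So $A_1=1$ and $A_d'\le A_dA_{d-1}$ coefficientwise. By induction $A_d$ is entire.
\end{proof}

\begin{lemma}\label{largej}
In a non-degenerate window, there are arbitrarily large $j$ such that $L_j$ acts non-nilpotently on $V$.
\end{lemma}

\begin{proof}
Fix $j_0$. Let $k$ be the bound on $m$ in Lemma~\ref{short} for the zero subgroups of the $\dot V_i$, and apply that lemma with $r=kj_0$. Each homogeneous $v\notin V^0$ of degree at least $kj_0$ is sent outside $V^0$ by an element of some $\dot X_s$ with $j_0\le s\le kj_0$. Apply Lemma~\ref{bounded}(ii) to the groups $\gamma_s(A)$. We get finitely many homogeneous elements of $L$, of degree at least $j_0$, which generate a non-nilpotent ring of operators.

This ring has a non-nilpotent graded prime quotient, which we may regard as an algebra over a prime field. By Lemma~\ref{codim}, the Lie algebra generated there by our elements has a polynomial identity. If every $L_j$ with $j\geq j_0$ acted nilpotently, Theorem~\ref{zel} would make this Lie algebra finite-dimensional and spanned by nilpotent elements. By the Poincar\'e--Birkhoff--Witt Theorem the quotient would be finite-dimensional, and so nilpotent.
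\end{proof}

We now improve perfectness to an exact statement about fixed finite sets.

\begin{proposition}\label{divisible}
Let $\mathcal S$ be a countable family of sufficiently dense sets. There is a non-degenerate window in which $Y=[Y,S]$ whenever $S\in\mathcal S$ and $Y$ is as in Lemma~\ref{slot} with $Y_0=L_1$. In particular $L=[L,S]$.
\end{proposition}

\begin{proof}
Choose a sufficiently dense subset of each $K^{(l)}$, and of each $S[m]$ with $S\in\mathcal S$. List these sets as $S_0,S_1,\ldots$, with each occurring infinitely often. The density needed below is an absolute constant.

Let $A^-\le A$ be internal normal subgroups of $N$ with $A/A^-$ abelian. For each $q$ there is $q'\geq q$, independent of $A$ and $A^-$, such that $\cl_{q'}(A)$ normalises $\cl_q(A^-)$ and is abelian modulo it. So the groups
$$W_q(A)=[\cl_{q'}(A),S_q]\,\cl_q(A^-)$$
are definable, uniformly for fixed $q$.

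\smallskip
{\em Claim.} For each $t\in\Nn$ there are internal normal subgroups $A^-\le A_t\le\cdots\le A_0\le K$ of $N$, and $u\in U$, such that:

(a) $A_0'\le A^-$, and $A_{i+1}\le W_q(A_i)$ for $i<t$ and $q\le t$;

(b) $u$ is killed by all words of length $t+1$ in $A_0$, and by those of length $t$ with a letter in $A^-$, but not by all words of length $t$ in $A_t$.

\pfclaim By Lemma~\ref{bs}, any internal intersection of conjugates of groups $W_q(A)$ with $q\le t$ is an intersection of $d$ of them, where $d$ depends only on $t$. Take the window of Lemma~\ref{exists}. By Lemma~\ref{largej} there are $j>td$ and $u\in U_{tj}$ with $uL_j^t\ne0$.

Let $A_0$ and $A^-$ be the intersections of $K$ with definable $N$-invariant overgroups of $X_j$ and $X_j^-$. By saturation we can choose these so that $A_0'\le A^-\le A_0$ and the first part of (b) holds. Let $A_{i+1}$ be the intersection of $A_i$ with all $N$-conjugates of the $W_q(A_i)$ for $q\le t$. Then (a) holds.

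Let $T$ be a proper $N$-invariant $c$-bounded subgroup of $L_j$, where $c$ is an absolute constant specified below. We show that $A_t\cap X_j\not\subseteq T$. By Lemma~\ref{short}, the groups $D_s=\{y\in L_s:yL_1^{j-s}\subseteq T\}$ are $c'$-bounded, for an absolute $c'$. For $i\le t$ and $s=1+id$, we find $y_i\in(X_s\cap K)\setminus D_s$ such that
$$[y_i,x_1,\ldots,x_{j-s}]\in A_i\quad\mbox{for all }x_1,\ldots,x_{j-s}\in X\cap K.$$
The case $i=t$ gives what we want, and any $y_0\in(X\cap K)\setminus D_1$ will do.

Given $y_i$, apply Lemma~\ref{slot} to $\overline{y_i^N},X,\ldots,X$, with $H=W_q(A_i)$. For large $m$ and all $g\in N$, the displayed commutator lies in $W_q(A_i)^g$ whenever one of the $x$'s lies in $[X\cap K,S_q[m]^g]$. Only $d$ pairs $(q,g)$ are needed to define $A_{i+1}$. For each of them in turn choose an element of $[X\cap K,S_q[m]^g]$, obtaining $p_1,\ldots,p_d$. By Lemmas~\ref{dense}(ii) and~\ref{bounded}(iii), we can do this so that $[y_i,p_1,\ldots,p_h]\notin D_{s+h}$ at each step. Put $y_{i+1}=[y_i,p_1,\ldots,p_d]$.

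Now let $v\in V_{rj}$ satisfy $vL_j^r\ne0$. By Lemma~\ref{bounded}(i), and Lemma~\ref{short} for the perfect window $(X_j,X_j^-)$, the group
$$T=\{x\in L_j:v^NxL_j^{r-1}=0\}$$
is $c$-bounded for an absolute $c$. So $vaL_j^{r-1}\neq0$ for some $a\in A_t\cap X_j$. Starting with $u$ and repeating this $t$ times completes the proof of (b).

\smallskip

By overspill the Claim holds for some infinite $t=2\nu$. Let $X$ and $\dot X$ be the closures of $\bigcap_{i\in\Nn}A_i$ and $\bigcap_{i\in\Nn}A_{\nu+i}$, and put $X^-=\dot X^-=\overline{A^-}$. For finite $q$ the group $W_q(A_i)$ is definable, so it contains $\overline{A_{i+1}}$. By saturation $X=[X,S_q]X^-$ for all $q\in\Nn$, and the same holds for $\dot X$. So both windows are perfect. By (b), with $A=A_\nu$, the first is non-degenerate.

Finally, let $Y$ and $S$ be as in the statement. We have $L_1=[L_1,S[m]]$ for all $m$. So by Lemma~\ref{slot}, every definable subgroup containing $[Y,S]X_r^-$ contains $Y$. By saturation, $[Y,S]X_r^-$ is an intersection of definable subgroups. Hence $Y=[Y,S]$.
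\end{proof}

\section{Proof of Theorem~\ref{main}}

Choose $\Gamma$ with choice sets so dense that Proposition~\ref{divisible} applies to them, and also to suitable finite subsets $S_m\subseteq S[m]$ for $m\in\Nn$, where $S$ is one fixed choice set. This is possible by Lemmas~\ref{grid} and~\ref{dense}(ii). Take the resulting window. Then Lemma~\ref{sym}(iii) applies, with $k=\rho n$, to the actions of $L$ on $V$ and on itself.

Call a graded subgroup $\mathfrak a$ of $L$ {\em tame} if there is $c$ such that, in each degree, any finite subset of $\mathfrak a$ can be separated from any element outside $\mathfrak a$ by a $c$-bounded subgroup containing that subset. We note three properties of a tame $\mathfrak a$.

First, for any set $\Omega$ of homogeneous elements, $\{x:[x,\Omega]\subseteq\mathfrak a\}$ is tame, with a constant independent of $\Omega$. Secondly, Lemma~\ref{bounded}(ii) holds for tame subgroups with a given constant. Thirdly, $\mathfrak a$ contains the closure of each homogeneous $\Pi$-subset $\Sigma$. The third property follows from the second, since by overspill each element of $\overline\Sigma$ lies in the closure of an internal subset of $\Sigma$.

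Let $\mathcal B$ be the graded ring of operators on $V$ generated by $L$ and $N$.

\claim{1} The ring $\mathcal B$ has a graded prime ideal whose preimage $\mathfrak n$ in $L$ is proper and tame.

\pfclaim Call a graded ideal {\em admissible} if, for each finite set $\Sigma$ of its homogeneous elements, there are homogeneous $v\notin V^0$ of arbitrarily large degree with $v\Sigma\subseteq V^0$. By Zorn's Lemma there is a maximal admissible ideal $\mathcal I$. By (\ref{F}) it does not contain $F$.

Let $u\notin\mathcal I$ be homogeneous. By maximality there are finite homogeneous sets $\Sigma_0\subseteq\mathcal I$ and $\Sigma_1$, the latter consisting of products $zuz'$, with the following property: any $v\notin V^0$ of large degree with $v\Sigma_0\subseteq V^0$ has $v\Sigma_1\not\subseteq V^0$. Let $\Sigma_0',\Sigma_1'$ be such sets for $u'\notin\mathcal I$. Then $u\mathcal Bu'\not\subseteq\mathcal I$, as otherwise admissibility fails for $\Sigma_0\cup\Sigma_1\Sigma_0'\cup\Sigma_1\Sigma_1'$. So $\mathcal I$ is prime.

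By Lemma~\ref{sym}(iii) and the $N$-invariance of $V^0$, we may take each $z'$ to be a product of at most $k$ homogeneous elements of $L$. Now let $u\in L_r\setminus\mathfrak n$, and let $\Sigma\subseteq\mathfrak n\cap L_r$ be finite. Apply admissibility to $\Sigma_0$ together with all the $z\Sigma z'$. We obtain $v,z,z'$ such that $\{x\in L_r:(vz)xz'\in V^0\}$ contains $\Sigma$ but not $u$. By Lemma~\ref{bounded}(i), $\mathfrak n$ is tame.

\claim{2} The Lie ring $L$ has a proper tame prime ideal $\mathfrak p\supseteq\mathfrak n$.

\pfclaim Let $\mathfrak z=\{x:[x,L_1]\subseteq\mathfrak n\}$. This is tame, and by (\ref{comm}) it is the preimage of the centre of $L/\mathfrak n$.

Let $B$ be an $N$-invariant graded ideal which is soluble modulo $\mathfrak n$, and let $b\in B$ be homogeneous. The closures of $[b^N,L_1,\ldots,L_1]$, with at least one $L_1$, form an $N$-invariant ideal $C_0$. Let $C_{i+1}$ be the closure, in each degree, of $[C_i,C_i]$. By (\ref{comm}) and tameness, some $C_i$ lies in $\mathfrak n$. By Proposition~\ref{divisible}, each $C_i$ satisfies the hypothesis of Lemma~\ref{sym}(iii). So if $C_{i+1}\subseteq\mathfrak n$, then $C_i$ generates a nilpotent ideal of $\mathcal B/\mathcal I$, and $C_i\subseteq\mathfrak n$. Thus $C_0\subseteq\mathfrak n$, and $B\subseteq\mathfrak z$. For the same reason $L/\mathfrak n$ is not abelian. So $\bar L=L/\mathfrak z$ is non-zero, and has no non-zero $N$-invariant abelian graded ideal.

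Suppose that a homogeneous $b\ne0$ generates an abelian ideal of $\bar L$. By tameness, finitely many conjugates of $b$ have the same centraliser as $b^N$. They generate a nilpotent ideal, whose centre is a non-zero ideal commuting with $b^N$. So the ideal generated by $b^N$ has a non-zero centre, which is impossible. Hence $\bar L$ has no non-zero abelian graded ideal.

Let $B_1,\ldots,B_r$ be non-zero graded ideals of $\bar L$ which pairwise meet in zero. No non-zero element commutes with $L_1$, so we can choose non-zero $b_i\in B_i$ of the same degree. The centraliser of $B_i$ contains $b_j$ exactly when $j\neq i$. So tameness bounds $r$. It follows that there is a non-zero graded ideal $J$ in which any two non-zero graded ideals of $\bar L$ meet non-trivially.

Let $\mathfrak p$ be the preimage of the centraliser of $J$. It is tame. If graded ideals $B,B'$ do not centralise $J$, then $[B,J]\cap[B',J]$ is non-zero and so non-abelian. Hence $[B,B']$ does not centralise $J$. Passing to leading terms shows that $L/\mathfrak p$ is prime.

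\smallskip

Let $M$ be the unital multiplication ring of $L$, with the filtration $(M_i)$ of Lemma~\ref{sym}. We next remove $\Gamma$ from the equation $\Gamma M=\Gamma M_k$.

\claim{3} Every prime quotient $P=M/\mathfrak q$ has a non-zero ideal contained in the image of some $M_\kappa$.

\pfclaim Let $\mathcal E$ be the ring of operators on $L$ generated by $M$ and $N$. Extend $M\to P$ to a map $\pi$ of right $M$-modules from $\mathcal E$ to the injective hull of $P$. For $\gamma\in\Gamma$ put $f_\gamma(y)=\pi(y\gamma)$. Choose a submodule $Y\le\mathcal E$ for which $\Gamma_1=\{\gamma:f_\gamma(Y)\ne0\}$ is non-empty and minimal. Then the $f_\gamma$ for $\gamma\in\Gamma_1$ have the same kernel on $Y$. Shrinking $Y$, we may assume that their images lie in $P$. Replacing $Y$ by $Y\gamma$ and $\Gamma$ by $\gamma^{-1}\Gamma$, we may assume that $1\in\Gamma_1$.

Make the additive maps $Y\to P$ into a bimodule by $(ufu')(y)=f(yu)u'$, so that $uf_\gamma=f_\gamma u^\gamma$. For $\gamma\in\Gamma_1$, primeness gives $f_\gamma u=0$ if and only if $u\in\mathfrak q$. As the kernels agree, $\Gamma_1$ preserves $\mathfrak q$. Also $f_1P\subseteq\sum f_\gamma M_k$.

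Let $\Gamma_0\ni1$ be a maximal subset of $\Gamma_1$ for which the sum $W=\sum_{\gamma\in\Gamma_0}f_\gamma P$ is direct. For each $\gamma\in\Gamma_1$, the set $\{u:f_\gamma u\in W\}$ is a non-zero ideal of $P$. So there are $0\ne D\in P$ and $k'$ such that all $f_\gamma D$ and $Df_\gamma$ lie in $\sum_{\gamma'\in\Gamma_0}f_{\gamma'}M_{k'}$. Then $f_1DP$ and $f_1PD$ lie in $\sum_{\gamma'\in\Gamma_0}f_{\gamma'}M_{k+k'}$. By directness, $DP$ and $PD$ lie in the image of $M_{k+k'}$. Choose $u$ with $DuD\ne0$, and take the ideal $PDuDP$.

\smallskip

Put $\mathfrak l=L/\mathfrak p$, and let $\mathfrak g$ and $C$ be as in Theorem~\ref{emo}. The last part of the next argument is modelled on Amitsur's and Martindale's treatment of generalised identities.

\claim{4} The multiplication algebra of $\mathfrak g$ contains a non-zero operator of finite rank over $C$.

\pfclaim Choose an ideal of the multiplication algebra which is maximal subject to meeting $\ad\mathfrak g$ in zero, and let $P$ be the quotient. Each non-zero ideal of $P$ contains $\ad B$ for a non-zero ideal $B$ of $\mathfrak g$, so $P$ is prime. The image of $M$ spans $P$ over $C$, and so is prime too. By Claim 3, $P$ has a non-zero ideal $\mathcal J$ contained in the span of the products of at most $\kappa$ elements of $\ad\mathfrak g$.

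For a finite set $I$ of variables, let $\mathcal L(I)$ be the space of multilinear Lie polynomials over $C$ in $I$, modulo the identities of $\mathfrak g$. Let $c_{|I|}$ be its dimension. The $c_r$ are positive and non-decreasing, since $\mathfrak g$ has zero centre. By Lemma~\ref{codim}, $\alpha_r=c_r/r!$ satisfies $\alpha_r^{1/r}\to0$. It follows that, for some $r\geq 1$,
$$\binom{2r}{r}c_r^2>(\kappa+1)c_{2r+\kappa+1}.$$
For otherwise, along the sequence $r_{i+1}=2r_i+\kappa+1$ we would have $\log\alpha_{r_{i+1}}\geq2\log\alpha_{r_i}-O(i+1)$, and $r_i^{-1}\log\alpha_{r_i}$ would be bounded below.

Let $I$ range over the $r$-subsets of a set of $2r$ variables. By the inequality, there is a non-zero $\tau=\sum p\otimes q$ in $\bigoplus_I\mathcal L(I)\otimes\mathcal L(I^c)$ such that
$$\sum y\,\ad p\,\ad z_1\cdots\ad z_j\,\ad q$$
is an identity of $\mathfrak g$ for each $j\le\kappa$. So each value $\sum a_i\otimes b_i\in\mathfrak g\otimes_C\mathfrak g$ of $\tau$ satisfies $\sum(\ad a_i)z(\ad b_i)=0$ in $P$, for all $z\in\mathcal J$. The tensors with this property are invariant under multiplications applied to either factor. If they were not all zero, then by Theorem~\ref{emo} they would include some $a\otimes b\ne0$. This contradicts the primeness of $P$. So every value of $\tau$ is zero.

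Choose $I$ such that the $I$-component of $\tau$ is non-zero. Give suitable values to the variables outside $I$, and apply a suitable linear functional to the second factor. We obtain a non-zero multilinear Lie polynomial function which is a finite sum of terms of the following form: a scalar multilinear function of a non-empty set of the variables, multiplied by a vector-valued multilinear function of the others.

Among all such functions, now allowing constants from $\mathfrak g$, take one with the fewest variables $x_1,x_2,\ldots$. It vanishes when $x_1$ lies in the common kernel of those scalar factors which involve $x_1$ alone. This is clear if there is one variable, and otherwise fixing $x_1$ would give a smaller example. So fixing the other variables gives the required operator.

\claim{5} Some homogeneous $\theta\in M$ has rank one on $\mathfrak g$.

\pfclaim By Claim 4 and Theorem~\ref{emo} there is an operator of rank one. Compose it with $\ad b$, for a suitable $b$ in an ideal of $\mathfrak l$ which the finitely many scalars involved map into $\mathfrak l$. This gives an operator of rank one in $M$.

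By Theorem~\ref{emo}, elements $a,a'$ are linearly dependent if and only if $[az,a']=[a'z,a]$ for all $z\in M$. Applied to the images of homogeneous elements, this condition passes to the highest homogeneous part of the operator which is non-zero on $\mathfrak l$.

\smallskip

Choose $x_0\in L_s$ such that $a=x_0\theta$ is non-zero in $\mathfrak l$. For $x\in L_s$ write $x\theta=\varphi(x)a$, with $\varphi(x)\in C$.

\claim{6} There are $c$ and $e$ with the following property. For each finite $\Sigma\subseteq L_s$ there is a homomorphism on $L_s$ of the form
$$\psi(x)=[x\theta,b_1,b]\bmod H,$$
with $b_1,b$ homogeneous and $H$ of complexity at most $c$, such that $\psi(x_0)\ne0$ and $\langle\psi(\Sigma)\rangle$ has rank at most $e$.

\pfclaim Let $c$ witness the tameness of $\mathfrak p$. Apply Corollary~\ref{scalars} to commutator pairings modulo intersections of conjugates of subgroups of complexity at most $c$. This gives $e$. Applied to $\Phi=\varphi(\Sigma)$ and the subring of $C$ which it generates, it also gives $\Psi$.

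Each $\varphi(x)$ maps the ideal generated by $a$ into $\mathfrak l$, preserving degrees. So there is a non-zero graded ideal $B$, a term of the derived series of that ideal, which all members of $\Psi$ map into $\mathfrak l$, preserving degrees. Choose homogeneous $b_1,b_2\in B$ with $[a,b_1,b_2]\ne0$. For $\lambda\in\Psi$, let $\alpha(\lambda)$ and $\beta(\lambda)$ be homogeneous lifts to $L$ of $[a,\lambda b_1]$ and $\lambda b_2$.

Modulo $\mathfrak p$ we have $[\alpha(\lambda),\beta(\mu)]=\lambda\mu[a,b_1,b_2]$, and $[x\theta,b_1,\beta(\mu)]=[\alpha(\varphi(x)),\beta(\mu)]$ for $x\in\Sigma$. The latter equations, and the additive relations among the former elements, already hold modulo finitely many elements of $\mathfrak p$, all of one degree $r$. By tameness, some $H$ of complexity at most $c$ contains these elements and $X_r^-$, but not $[\alpha(1),\beta(1)]$. Now Corollary~\ref{scalars} provides $b$.

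\smallskip

We can now obtain the contradiction. Since $L_s=[L_s,S_m]$ for all $m$, saturation gives an internal $N$-invariant subgroup $Y\le X_s$ such that $x_0\in[Y,S_m]X_s^-$ for all $m$. For $\psi$ as in Claim 6 and $g\in N$, define $\psi_g$ on $Y$ by $\psi_g(x)=\psi(x^g)$. The kernels of these maps are cut out by one formula, independent of $\psi$. Let $d$ be its constant from Lemma~\ref{bs}, and let $W$ be the set of group words of length at most $de^2+1$ in $S$.

The kernels of the $\Zz^*$-linear combinations of the $\psi_g$, for $g\in W$, are also cut out by one formula, since the coefficients can be absorbed into $b$. By Lemma~\ref{bs}(ii) there is a finite $\Sigma_0\subseteq Y$, independent of $\psi$, such that any such combination which vanishes on $\Sigma_0$ vanishes on $Y$. Take $\psi$ from Claim 6, with $\Sigma$ the set of $W$-conjugates of elements of $\Sigma_0$.

On $\langle\Sigma_0\rangle$, the $\psi_g$ for $g\in W$ take values in a single group of rank at most $e$. Their common kernel is the intersection of $d$ of the kernels, so the quotient by it has rank at most $de$. Hence these $\psi_g$ span a group of rank at most $de^2$.

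Let $\Omega$ be the internal $\langle S\rangle$-module generated by $\psi$. Modulo any prime, the spans of the translates of $\psi$ by words of length at most $i$ increase strictly until they fill $\Omega$. So $\Omega$ has rank at most $de^2$. By Corollary~\ref{finrank}(ii), some $S[m]$ fixes $\psi$. Then $\psi$ vanishes on $[Y,S_m]$, and $\psi(x_0)=0$. This contradicts Claim 6, so the assumption made at the start of Section 4 is false.

\medskip

{\em Proof of Theorem~\ref{main} and Corollary~\ref{classes}.} We have shown that, in an NIP ultraproduct of finite groups over $\Nn$ which satisfies a law, the ultraproduct of the radicals is soluble. By Theorem~\ref{radical} it is $\emptyset$-definable.

By \cite[Lemma 2.1]{mt}, any NIP pseudofinite group is elementarily equivalent to an ultraproduct over $\Nn$ of members of an NIP class. In such an ultraproduct this subgroup has finite index, again by Theorem~\ref{radical}. The theorem follows by elementary equivalence.

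In the corollary, the index is bounded by Theorem~\ref{radical}. If the derived lengths were unbounded, then some ultraproduct of the radicals would be insoluble. \hfill$\Box$

\section{Examples and a question}

Fix a prime $p$, and take a non-principal ultraproduct of the groups $\Zz/p^n\Zz\rtimes(\Zz/p^n\Zz)^\times$. It is NIP, since these groups are uniformly interpretable in $\Zz_p$, and it is metabelian. The centralisers of the translations by powers of $p$ include an infinite chain in which all indices are infinite. So this group satisfies the hypothesis of Theorem~\ref{main}, but satisfies neither of the chain conditions of \cite{mt} and \cite{hk}.

Both cases of Corollary~\ref{tits} occur, the second by the example in \cite[Section 3]{mt}. The NIP hypothesis cannot be omitted. By a theorem of Razmyslov (see \cite{raz}), there are finite groups of exponent $5$ with arbitrarily large derived length, and an ultraproduct of these satisfies a law without being soluble-by-finite.

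We have not described the groups in the second case of the alternative. The example in \cite{mt} comes from a compact $p$-adic analytic group, and such groups also account for the full profinite NIP groups \cite{mt16}. It is natural to ask whether, in every NIP class, the members have normal subgroups of bounded derived length with quotients of bounded rank. Proposition~\ref{rings} is a statement of this kind for finitely generated rings. Our argument for groups, however, depends on the relation of Proposition~\ref{relation}, and we leave the question open.

\end{document}
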